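\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ILS}{\mathrm{ILS}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}

\title{A short proof of the trichotomy for\\ reconfiguring integer linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the problem of deciding whether two solutions of an integer linear system are joined by a sequence of solutions that changes one variable per step. Kimura and Suzuki classified this problem by an index of the sign pattern of the matrix. The answer is always yes below index one, the problem is coNP-complete but pseudo-polynomially solvable at index one, and it is PSPACE-complete under every larger bound on the index. We give a short proof of the whole classification. The upper bounds come directly from the linear program defining the index, with no decomposition of the system and no closure properties of its solutions. Each hardness result needs a single system with two types of inequalities. The proof also shows coNP-hardness with only two variables per inequality, and improves the lower bound on the diameter of the solution graph above index one.
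\end{abstract}

\section{Introduction}

\subsection*{Reconfiguration problem}
A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes that never leave the solution set~\cite{Ito}. A basic example is Boolean satisfiability (SAT), where a change flips one variable. Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP} showed that this problem is in P for Horn and 2-CNF formulas, and PSPACE-complete for 3-CNF formulas.

\subsection*{Integer linear systems and complexity index}
An \emph{integer linear system} (ILS) $I=(A,\vb,d)$ consists of $A=(a_{ij})\in\mathbb{Q}^{m\times n}$, $\vb\in\mathbb{Q}^m$ and a positive integer $d$, all written in binary. Its \emph{feasible solutions} are the vectors $\vx\in\{0,\dots,d\}^n$ with $A\vx\ge\vb$. A CNF formula is an ILS with $d=1$: the clause $x_1\vee\overline{x}_2$, for instance, is the row $x_1+(1-x_2)\ge1$.

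The \emph{complexity index} $Z(I)$, due to Boros, Crama, Hammer and Saks~\cite{BCHS} for SAT and to Kimura and Makino~\cite{KM} in general, is the optimum of the linear program
\begin{equation}\label{LP}
\begin{array}{lll}
\text{minimize} & Z\\[2pt]
\text{subject to} & \displaystyle\sum_{j:\,a_{ij}>0}\alpha_j+\sum_{j:\,a_{ij}<0}(1-\alpha_j)\le Z & (i=1,\dots,m),\\[2pt]
& 0\le\alpha_j\le1 & (j=1,\dots,n).
\end{array}
\end{equation}
We write $\ILS(\gamma)$ for the class of systems of index at most $\gamma$. The class $\ILS(1)$ contains the \emph{Horn} systems, which have at most one positive entry per row (take all $\alpha_j=1$). It also contains the \emph{two-variable-per-inequality} (TVPI) systems (take all $\alpha_j=1/2$).

\subsection*{Main results of the paper}
The \emph{solution graph} $G(I)$ has the feasible solutions as vertices, with an edge between any two that differ in exactly one coordinate. Given $I$ and feasible solutions $\vs,\vt$, the \emph{reconfiguration problem} asks whether $\vs$ and $\vt$ are connected in $G(I)$. We give a new proof of the following theorem.

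\begin{theorem}[Kimura and Suzuki~\cite{KS}]\label{thm:main}
The reconfiguration problem of $\ILS(\gamma)$
\begin{enumerate}
\item[(i)] has only yes instances if $\gamma<1$;
\item[(ii)] is coNP-complete, and solvable in time polynomial in $d$ and the input length, if $\gamma=1$;
\item[(iii)] is PSPACE-complete, even for CNF formulas, if $\gamma>1$.
\end{enumerate}
\end{theorem}

The coNP-completeness in (ii) is called \emph{weak} because of the pseudo-polynomial algorithm. Our proof differs from the original, for which we refer to the arXiv version of~\cite{KS}, in three places.

\begin{description}
\item[Upper bounds.] The original proof of (i) imports an elimination ordering from~\cite{KM}. For (ii) it imports a decomposition into a Horn and a TVPI system, proves that their components are closed under minimum and median respectively, constructs monotone paths, and combines two algorithms. Membership in coNP is a further argument. We use one observation on the rows of~\eqref{LP}, Lemma~\ref{lem:lead}, which gives (i) at once. It also shows that a greedy search can only get stuck at an easily checked obstruction, which we call a lock. This proves both upper bounds in (ii) together.

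\item[coNP-hardness.] The original reduction passes through two partition problems and the details of a construction of Lagarias~\cite{Lag}. We reduce from 3-SAT to one cycle of two-variable inequalities.

\item[PSPACE-hardness.] The original reduction replaces each clause by a gadget, whose solutions are analyzed case by case to verify structural expressibility~\cite{GKMP}. We replace each variable by a chain of copies. This works for every ILS and needs no case analysis.
\end{description}

The same arguments recover the bounds of~\cite{KS} on the \emph{diameter}, the largest distance between connected vertices of $G(I)$. Table~\ref{table} lists the results. The additional algorithms of~\cite{KS} for unit matrices and for fixed $n$ are not part of the trichotomy, and we do not treat them.

\begin{table}[htb]
\centering
\caption{Results proved here, with $k=\lceil1/(\gamma-1)\rceil$. Bold entries go beyond~\cite{KS}, where the last bound is $\Omega(d\cdot3^{\sqrt{(\gamma-1)n/8}})$.}\label{table}
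\smallskip
\begin{tabular}{cll}
\hline
$\ILS(\gamma)$ & reconfiguration & worst-case diameter\\ \hline
$\gamma<1$ & always yes & $\Theta(n)$, \textbf{in fact exactly} $\boldsymbol{n}$\\
$\gamma=1$ & weakly coNP-complete, \textbf{even for TVPI} & $\Theta(dn)$\\
 & pseudo-polynomially solvable & \\
$\gamma>1$ & PSPACE-complete & $\boldsymbol{\Omega(d\cdot2^{n/(2k+2)})}$\\ \hline
\end{tabular}
\end{table}

\subsection*{Related work}
Several ideas below come from earlier work. Our greedy moves are essentially those of~\cite{KS}, which extend the Boolean algorithms of~\cite{GKMP}. Sorting the variables by comparing $\alpha_j$ with $1/2$ underlies the decompositions in~\cite{BCHS,KM}. Locks are a variant of the locally minimal solutions used as certificates in~\cite{KS}, and of Schwerdtfeger's self-implicating sets for Horn formulas~\cite{Sch}. Their advantage is that they are valid certificates for every ILS, so no structure theory is needed to justify them.

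The encoding of truth assignments by residues modulo primes is due to Stockmeyer and Meyer~\cite{SM}; see also \textsc{Simultaneous Incongruences} in~\cite{GJ}. Lagarias~\cite{Lag} expressed conditions on residues by two-variable inequalities. Chains along which $\alpha$ varies linearly already appear in the clause gadgets of~\cite{KS}, and our long paths follow the recursive constructions of~\cite{GKMP,KS}.

Later work studies matrices whose solution graphs are connected for every right-hand side~\cite{SK1,SK2}, and an algebraic approach to reconfiguration over finite domains~\cite{Kim}. We know of no other proof of Theorem~\ref{thm:main}.

\medskip
Section~\ref{sec:pre} fixes notation and proves the observation on rows. Sections~\ref{sec:one}, \ref{sec:below} and~\ref{sec:above} prove parts (ii), (i) and (iii), and Section~\ref{sec:end} contains a closing remark.

\section{Preliminaries}\label{sec:pre}
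We use four textbook facts: linear programs can be solved in polynomial time; 3-SAT with three distinct variables per clause is NP-complete; the $\nu$-th prime is $O(\nu\log\nu)$; and $\mathrm{NPSPACE}=\mathrm{PSPACE}$. The only other result we use is the following, which is also the starting point of the PSPACE-hardness proof in~\cite{KS}.

\begin{theorem}[\cite{GKMP}]\label{thm:GKMP}
The reconfiguration problem is PSPACE-complete for CNF formulas with at most three literals per clause.
\end{theorem}

\subsection{Definitions}
A \emph{direction} is one of the $2n$ signed unit vectors $\pm\ve_j$. A direction $\delta$ \emph{points from $\vx$ to $\vy$} if $\delta\cdot(\vy-\vx)>0$; equivalently, $-\delta$ points from $\vy$ to $\vx$. For the $i$-th row $A_i\vx\ge b_i$, let $N_i$ be the set of directions $\delta$ with $A_i\delta<0$.

Fix an optimal solution of~\eqref{LP}, and give the directions the nonnegative \emph{weights} $w(-\ve_j)=\alpha_j$ and $w(\ve_j)=1-\alpha_j$. In this notation,
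\begin{equation}\label{eq:w}
w(\delta)+w(-\delta)=1\quad\text{for every }\delta,
\qquad\qquad
\sum_{\eta\in N_i}w(\eta)\le Z(I)\quad\text{for every }i.
\end{equation}

\begin{definition}
A direction is \emph{leading for $(\vx,\vy)$} if it points from $\vx$ to $\vy$ and has maximum weight among all directions that point from $\vx$ to $\vy$ or from $\vy$ to $\vx$.
\end{definition}

If $\vx\ne\vy$, then at least one of $(\vx,\vy)$ and $(\vy,\vx)$ has a leading direction. A leading direction weighs at least as much as its opposite, hence at least $1/2$.

\subsection{Basic observations}
If $A_i\vy<A_i\vx$, then some term $a_{ij}(y_j-x_j)$ is negative. Therefore:
\begin{equation}\label{eq:row}
\text{if $\vx$ satisfies row $i$ and $\vy$ violates it, then some direction in $N_i$ points from $\vx$ to $\vy$.}
\end{equation}
In particular, if $\vx$ is feasible and $\vx+\lambda\delta$ violates row $i$ for some $\lambda>0$, then $\delta\in N_i$.

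\begin{lemma}\label{lem:lead}
Let $\vx,\vy$ be feasible, let $\delta$ be leading for $(\vx,\vy)$, and let $1\le\lambda\le\delta\cdot(\vy-\vx)$. If $\vx+\lambda\delta$ violates row $i$, then $N_i$ contains $\delta$ and a second direction $\eta$ such that $-\eta$ points from $\vx$ to $\vy$ and $w(\delta)+w(\eta)\ge1$.
\end{lemma}

\begin{proof}
We have just seen that $\delta\in N_i$. By~\eqref{eq:row}, some $\eta\in N_i$ points from $\vy$ to $\vx+\lambda\delta$. The latter vector lies between $\vy$ and $\vx$ in every coordinate, so $\eta$ points from $\vy$ to $\vx$. Thus $\eta\ne\delta$, and $-\eta$ points from $\vx$ to $\vy$. As $\delta$ is leading, $w(\delta)\ge w(-\eta)=1-w(\eta)$.
\end{proof}

\section{The case of $Z(I)=1$}\label{sec:one}
This section proves Theorem~\ref{thm:main}(ii). For the upper bounds, let $Z(I)\le1$ and include the bounds $0\le x_j\le d$ among the rows before choosing the weights. Each new row has a single variable, so the index stays at most one. Every infeasible integer vector now violates a row.

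\subsection{Basic properties}

\begin{definition}
A \emph{lock} is a pair $(\vx,M)$ of a feasible solution and a set of directions such that, for every $\delta\in M$,
\[
\text{$\vx+\delta$ violates some row $i$ with $-\eta\in M$ for all $\eta\in N_i\setminus\{\delta\}$.}
\]
The lock \emph{holds} a feasible solution $\vz$ if no direction in $M$ points from $\vx$ to $\vz$.
\end{definition}

Informally, each move in $M$ is blocked by a row that only other moves in $M$ could relieve, so none of them can be made first.

\begin{lemma}\label{lem:sound}
The solutions held by a lock form a union of components of $G(I)$.
\end{lemma}

\begin{proof}
Suppose that $(\vx,M)$ holds $\vz$ but not its neighbor $\vz'$. Some $\delta\in M$ points from $\vx$ to $\vz'$ but not from $\vx$ to $\vz$, so the one coordinate in which $\vz$ and $\vz'$ differ is that of $\delta$. Let $i$ be the row that the definition provides for $\delta$. By~\eqref{eq:row}, some $\eta\in N_i$ points from $\vz'$ to $\vx+\delta$. We have $\eta\ne\delta$ because $\delta\cdot\vz'\ge\delta\cdot\vx+1$, and $\eta\ne-\delta$ because $\delta\in N_i$. So $\eta$ belongs to another coordinate, where $\vz'$ agrees with $\vz$ and $\vx+\delta$ agrees with $\vx$. Hence $-\eta\in M$ points from $\vx$ to $\vz$, a contradiction.
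\end{proof}

Call $\delta$ \emph{admissible for $(\vx,\vy)$} if $w(\delta)>1/2$, or if $w(\delta)=1/2$ and $\delta$ points from $\vx$ to $\vy$.

\begin{lemma}\label{lem:complete}
Let $\vx,\vy$ be feasible, and suppose that $(\vx,\vy)$ has a leading direction. If $\vx+\delta$ is infeasible for every $\delta$ admissible for $(\vx,\vy)$, then some lock holds $\vx$ but not $\vy$.
\end{lemma}

\begin{proof}
Let $M$ consist of the directions of weight greater than $1/2$ and the leading directions for $(\vx,\vy)$. Some member of $M$ points from $\vx$ to $\vy$, so it suffices to show that $(\vx,M)$ is a lock. Each $\delta\in M$ is admissible. Hence $\vx+\delta$ violates some row $i$, and $\delta\in N_i$. Recall that $N_i$ has total weight at most one.

If $w(\delta)>1/2$, then every other member of $N_i$ has weight less than $1/2$, so its opposite is in $M$.

Otherwise $\delta$ is leading and $w(\delta)=1/2$. Take $\eta\in N_i$ from Lemma~\ref{lem:lead} with $\lambda=1$. Then $w(\eta)=1/2$, so $-\eta$ is also leading and lies in $M$. All remaining members of $N_i$ have weight zero, so their opposites lie in $M$ too.
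\end{proof}

\subsection{Pseudo-polynomial solvability}

\begin{theorem}\label{thm:alg}
The reconfiguration problem of $\ILS(1)$ can be solved in time polynomial in $d$ and the input length. In a yes instance, $\vs$ and $\vt$ are at distance at most $2dn$. In a no instance, some lock holds exactly one of them.
\end{theorem}

\begin{proof}
Compute the weights by solving~\eqref{LP}, and set $(\vx,\vy)=(\vs,\vt)$. For as long as possible, take a step of either of the following kinds:
\begin{itemize}
\item replace $\vx$ by a feasible $\vx+\delta$, where $\delta$ is admissible for $(\vx,\vy)$;
\item replace $\vy$ by a feasible $\vy+\delta$, where $\delta$ is admissible for $(\vy,\vx)$.
\end{itemize}
Answer yes if and only if $\vx=\vy$ at the end.

If $\alpha_j\ne1/2$, then only one of $\pm\ve_j$ is ever admissible, so each of $x_j,y_j$ changes at most $d$ times. If $\alpha_j=1/2$, then every step in coordinate $j$ decreases $|x_j-y_j|$. Thus there are at most $2dn$ steps, each found in polynomial time.

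If the search ends with $\vx=\vy$, then its steps form a walk between $\vs$ and $\vt$. Otherwise Lemma~\ref{lem:complete} applies to $(\vx,\vy)$ or to $(\vy,\vx)$, and gives a lock holding exactly one of $\vx,\vy$. By Lemma~\ref{lem:sound}, this lock holds exactly one of $\vs,\vt$, and they are not connected.
\end{proof}

The following example from~\cite{KS} shows that the order $dn$ is attained.

\begin{example}\label{ex:ladder}
For $n\ge2$, take the TVPI system $0\le x_j-x_{j+1}\le1$ $(1\le j<n)$. Incrementing $x_1,\dots,x_n$ in turn, $d$ times over, leads from $(0,\dots,0)$ to $(d,\dots,d)$. No step can change a variable by more than one, so these vectors are at distance $dn$.
\end{example}

\subsection{Weak coNP-completeness}

\begin{theorem}\label{thm:conp}
The reconfiguration problem of $\ILS(1)$ is in coNP. It is coNP-hard even for systems of index exactly one in which every row has one positive and one negative entry.
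\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:alg}, the answer is no if and only if some lock holds exactly one of $\vs,\vt$. Such a lock has polynomial size and can be checked in polynomial time from its definition. This proves membership.

For hardness, let $\varphi$ be a 3-CNF formula with $\nu$ variables and at least one clause, each clause having three distinct variables. We build a counter that can advance from $z$ to $z+1$ exactly when the assignment encoded by $z$ falsifies $\varphi$.

\medskip\noindent\emph{Encoding.}
Let $p_1,\dots,p_\nu$ be the first $\nu$ primes and $P$ their product. An integer $z$ encodes the assignment in which variable $j$ is true if and only if $p_j\mid z$. Every assignment is encoded by a positive divisor of $P$. Whether $z$ falsifies a given clause depends only on $z$ modulo the product $q$ of the three primes of that clause. For each clause, list the pairs $(q,c)$ with $0\le c<q$ such that the integers congruent to $-c$ modulo $q$ falsify it. In polynomial time this yields a nonempty list $(q_1,c_1),\dots,(q_\ell,c_\ell)$. Call $z$ \emph{covered} if $q_i\mid z+c_i$ for some $i$. Then $\varphi$ is unsatisfiable if and only if all of $1,\dots,P$ are covered.

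\medskip\noindent\emph{The system.}
Put $d=2P$. Arrange variables $x_1,y_1,\dots,x_\ell,y_\ell$ in a cycle in this order, with subscripts modulo $\ell$, and impose
\begin{equation}\label{eq:cycle}
(q_i-1)(x_{i+1}+c_i-1)\ \le\ q_iy_i\ \le\ (q_i-1)(x_i+c_i)\qquad(i=1,\dots,\ell).
\end{equation}
Each variable occurs in two rows. One bounds it from above in terms of its predecessor on the cycle, and the other is only relaxed when the variable increases. The system is TVPI, so its index is at most one. Every variable occurs once with each sign, so adding the $2\ell$ row constraints of~\eqref{LP} gives $2\ell\le2\ell Z$. The index is therefore exactly one.

For $1\le z\le P+1$, let $\vv(z)$ be the vector with
\[
x_i=z,\qquad y_i=Y_i(z):=\left\lfloor\frac{(q_i-1)(z+c_i)}{q_i}\right\rfloor\qquad(i=1,\dots,\ell).
\]
Its entries lie in $\{0,\dots,d\}$ and are nondecreasing in $z$. It satisfies~\eqref{eq:cycle}, since rounding an integer down to a multiple of $q_i$ loses at most $q_i-1$. As $q_i$ and $q_i-1$ are coprime,
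\begin{equation}\label{eq:tight}
q_iY_i(z)=(q_i-1)(z+c_i)\quad\Longleftrightarrow\quad q_i\mid z+c_i .
\end{equation}
Set $\vs=\vv(1)$ and $\vt=\vv(P+1)$. All numbers have polynomially many bits. It remains to show that $\vs$ and $\vt$ are connected if and only if all of $1,\dots,P$ are covered.

\medskip\noindent\emph{A covered value can be passed.}
Suppose that $1\le z\le P$ and $q_i\mid z+c_i$. Starting from $\vv(z)$, go once around the cycle, beginning at $x_{i+1}$, and raise each variable to its value in $\vv(z+1)$. At each step, only the row bounding that variable from above needs checking. At the first step it holds by~\eqref{eq:tight}. At every later step, both of its variables have their values in the feasible solution $\vv(z+1)$. Hence $\vv(z)$ and $\vv(z+1)$ are connected.

\medskip\noindent\emph{An uncovered value cannot be passed.}
Suppose that $1\le z\le P$ and $z$ is not covered. Consider a step from a feasible solution that is at most $\vv(z)$ in every coordinate. The predecessor of the changed variable keeps its value. If the step changes $y_i$, then~\eqref{eq:cycle} and $x_i\le z$ give $y_i\le Y_i(z)$ afterwards. If it changes $x_{i+1}$, then~\eqref{eq:cycle} and~\eqref{eq:tight} give
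\[
(q_i-1)(x_{i+1}+c_i-1)\le q_iY_i(z)<(q_i-1)(z+c_i),
\]
so $x_{i+1}\le z$ afterwards. Since $\vs\le\vv(z)$, every solution connected to $\vs$ is at most $\vv(z)$. The vector $\vt$ is not, so $\vs$ and $\vt$ are not connected.
\end{proof}

\section{The case of $Z(I)<1$}\label{sec:below}
Theorem~\ref{thm:main}(i) holds in the following stronger form.

\begin{theorem}
If $Z(I)<1$, then any two feasible solutions that differ in $h$ coordinates are joined by a path of length $h$ in $G(I)$.
\end{theorem}

\begin{proof}
Let $\vx\ne\vy$ be feasible. After exchanging them if necessary, $(\vx,\vy)$ has a leading direction $\delta$. Put $\lambda=\delta\cdot(\vy-\vx)$, so that $\vx+\lambda\delta$ is obtained from $\vx$ by copying one coordinate of $\vy$. If this vector violated a row, then Lemma~\ref{lem:lead} and~\eqref{eq:w} would give $Z(I)\ge1$. It is therefore a neighbor of $\vx$ in $G(I)$ that differs from $\vy$ in $h-1$ coordinates. The claim follows by induction on $h$.
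\end{proof}

The diameter is thus at most $n$. The system $x_1+\dots+x_n\ge0$, of index zero, attains this bound.

\section{The case of $Z(I)>1$}\label{sec:above}
Fix $\gamma>1$ and put $k=\lceil1/(\gamma-1)\rceil$. Given any ILS $I=(A,\vb,d)$, write $A=A^++A^-$, where $A^+$ keeps the positive entries of $A$ and $A^-$ keeps the negative ones. Let $\hat I$ be the system
\begin{equation}\label{eq:chain}
\vx^0\le\vx^1\le\dots\le\vx^k,\qquad A^+\vx^0+A^-\vx^k\ge\vb
\end{equation}
in the variables $\vx^0,\dots,\vx^k\in\{0,\dots,d\}^n$. If $\vx$ is feasible for $I$, then $\hat\vx=(\vx,\dots,\vx)$ is feasible for $\hat I$.

\begin{lemma}\label{lem:chain}
We have $Z(\hat I)\le\gamma$. Feasible solutions $\vs,\vt$ are connected in $G(I)$ if and only if $\hat\vs,\hat\vt$ are connected in $G(\hat I)$, and the distance of $\hat\vs,\hat\vt$ is at least that of $\vs,\vt$.
\end{lemma}

\begin{proof}
Give every variable of $\vx^r$ the value $\alpha=r/k$. The left side of~\eqref{LP} is then $1+1/k\le\gamma$ for each row $x_j^{r+1}-x_j^r\ge0$, and zero for all other rows.

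Every solution of~\eqref{eq:chain} satisfies $A\vx^0\ge A^+\vx^0+A^-\vx^k\ge\vb$. So keeping only $\vx^0$ turns a path from $\hat\vs$ to $\hat\vt$ into a walk from $\vs$ to $\vt$ that is no longer.

Conversely, let $\vx,\vy$ be adjacent in $G(I)$, say with $x_j<y_j$. Starting from $\hat\vx$, raise $x_j^k,x_j^{k-1},\dots,x_j^0$ to $y_j$ in this order. The chain inequalities are preserved. Row $i$ of $A^+\vx^0+A^-\vx^k$ involves at most one copy of variable $j$, so its value is always $A_i\vx$ or $A_i\vy$, and hence at least $b_i$. Thus $\hat\vx$ and $\hat\vy$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
A path can be guessed one vertex at a time, so the problem is in $\mathrm{NPSPACE}=\mathrm{PSPACE}$. If $I$ is a 3-CNF formula, then so is $\hat I$: the old clauses only have their variables renamed, and $x_j^r\le x_j^{r+1}$ is a clause with two literals. Hardness follows from Theorem~\ref{thm:GKMP} and Lemma~\ref{lem:chain}.
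\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Since $\hat I$ has only $(k+1)n$ variables, the same lemma gives the last entry of Table~\ref{table}.

\begin{proposition}
For all $d\ge1$ and $n\ge2k+2$, some system in $\ILS(\gamma)$ with $n$ variables has diameter at least $d\cdot2^{\lfloor n/(2k+2)\rfloor}$.
\end{proposition}

\begin{proof}
Suppose that a system has solutions $\vs,\vt$ at finite distance $L$. Add two variables $u,v$ with $v\le u\le1$, and for each old variable $x_j$ add the two inequalities $\pm(x_j-t_j)\le d(1-u+v)$. The possible values of $(u,v)$ are $(0,0)$, $(1,0)$ and $(1,1)$. The middle one forces $\vx=\vt$, and the others put no new restriction on $\vx$. Every path from $(\vs,0,0)$ to $(\vs,1,1)$ therefore visits $(\vt,1,0)$, and the distance between these two solutions is $2L+2$.

Starting from Example~\ref{ex:ladder} with two variables, we obtain for each $r\ge1$ a system with $2r$ variables and diameter at least $d\cdot2^r$. Take $r=\lfloor n/(2k+2)\rfloor$, apply Lemma~\ref{lem:chain}, and pad with variables that occur in no row.
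\end{proof}

\section{Conclusion}\label{sec:end}
We have derived the trichotomy of Kimura and Suzuki directly from the definition of the index. The proof also explains why the threshold is one: a row that blocks a leading direction contains two directions of total weight at least one. Below index one there is no such row. At index one these two directions use up all the weight of the row, and so a stuck search yields a lock.

\end{document}
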